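# Critical Exponents of the Intermittency Route to Strange Nonchaotic Attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intermittency route to strange nonchaotic attractors (SNAs) is proved for a class of quasiperiodically driven rational maps. At a distance $\delta$ past the transition, outside a parameter set of density zero, an SNA attracts almost every orbit. The mean time between bursts is $\mathrm{const}\cdot\delta^{-1/2}+O(1)$. The laminar phases have essentially three lengths, unlike those of Type-I intermittency. The Lyapunov exponent has a square-root singularity, pointwise on the torus side and in the mean on the SNA side.

---

A quasiperiodically driven system can have an attractor that is geometrically irregular although its nontrivial Lyapunov exponent $\Lambda$ is negative [1]. One route to such an SNA is intermittency, found numerically in the forced logistic map by Prasad, Mehra and Ramaswamy [2]. The orbit follows the former torus for long periods, separated by bursts. They measured a time between bursts $\tau\sim\delta^{-0.52}$, which they ascribed to Type-I intermittency [3]. They also found an exponent $0.37$ for both $\Lambda-\Lambda_c$ and the weight $p_B$ of the burst phase.

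Other numerical work related the transition to an interior crisis [4] and to a collision of the torus with an unstable set [5]. Rigorous results cover parts of this picture. SNAs have been constructed in specially forced unimodal maps [6] and at non-smooth saddle-node bifurcations [7]. Power laws are known as a collision is approached from the torus side [8]. For Schrödinger cocycles at large coupling, whose fibre maps are Möbius transformations, $\Lambda$ has square-root singularities at spectral edges [9]. We know of no proof, for a noninvertible map, of the scaling laws beyond the transition, where the bursts occur.

Here we prove that the route exists and determine its exponents. The laminar motion is treated by a multiscale argument in the tradition of [10]. The bursts are controlled by making the parameter complex, an idea taken from the theory of disordered chains [11] and of Blaschke products [12].

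We study the maps
$$
x_{n+1}=f_{\phi_n}(x_n)=\alpha+\lambda v(\phi_n)-g(x_n),\qquad \phi_{n+1}=\phi_n+\omega \pmod 1,\qquad g(x)=\sum_{i=1}^d\frac{c_i}{x+p_i},\tag{1}
$$
with $d\ge2$, $c_i>0$ and $0=p_1<\dots<p_d$. The frequency is Diophantine, $\|j\omega\|\ge\gamma|j|^{-\beta}$. The forcing $v\ge0$ is analytic and vanishes only at $0$, with $v''(0)>0$. An example is $v=1-\cos2\pi\phi$, $g=1/x+1/(x+1)$, with $\omega$ the golden mean.

Each $f_\phi$ covers the circle $\mathbb R\cup\{\infty\}$ $d$ times. We give this circle its round metric and count $\infty$ as positive. Without forcing, (1) has an ordinary saddle-node bifurcation in $x>0$, with reinjection through $x<0$.

Write $\delta=\alpha_c-\alpha$, where $\alpha_c$ is the transition point. A *laminar phase* is a maximal run of at least $(\ln\delta)^2$ positive iterates. A *burst* is the stretch between two successive laminar phases, and $p_B$ is the fraction of time spent in $x<0$.

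**Theorem.** *Let $\lambda\ge\lambda_0$, where $\lambda_0$ depends only on $\omega,v,c_1$ and $\sum c_i$. Fix $K\ge2$. There are constants $\alpha_c$, $\Lambda_c<0$, $a=1+O(1/\lambda)$ and $\kappa=\lambda v''(0)/2+O(1/\lambda)$, and a set $P\subset(0,1)$ with $|(0,\delta)\setminus P|=O(\delta^K)$, such that the following hold.*

*(i) For $\delta<0$, almost every orbit converges to an analytic invariant curve, and $\Lambda_c-\Lambda\asymp|\delta|^{1/2}$ as $\delta\to0^-$.*

*(ii) For $\delta\in P$, almost every orbit converges exponentially to a measurable invariant graph $x=\psi(\phi)$ with $\Lambda<0$. On no interval does $\psi$ agree almost everywhere with a continuous function.*

*(iii) On this SNA the mean time between bursts is*
$$\tau=\tfrac12(\kappa/a)^{1/2}\,\delta^{-1/2}+O(1).$$
*All but a fraction $O(\delta^{1/2})$ of the laminar phases have one of three lengths, up to $O(\ln(1/\delta))$. For the golden mean these are consecutive Fibonacci numbers.*

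*(iv) For $\delta\in P$, we have $p_B\ge c\delta^{1/2}$ and $p_B+|\Lambda-\Lambda_c|\le C\delta^{1/2}\ln(1/\delta)$. For all small $\sigma>0$,*
$$c\le\int_P\frac{\Lambda-\Lambda_c}{\delta^{1/2}}\;\sigma\delta^{\sigma-1}\,d\delta\le C .$$

Here $c$ and $C$ denote positive constants. The weight $\sigma\delta^{\sigma-1}$ has unit mass on $(0,1)$ and concentrates at $0$ as $\sigma\to0$. Thus $\Lambda-\Lambda_c$ is $\delta^{1/2}$ times an amplitude with positive, finite mean. In particular, a law $\Lambda-\Lambda_c\asymp\delta^\mu$ on $P$ is possible only for $\mu=1/2$.

We begin the proof with the laminar region $x>0$, where the maps are increasing and concave. Through Lemma 3, constants depend only on $\omega,v,c_1,\sum c_i$, and $\lambda$ is large. After that they may also depend on $\lambda$, $g$ and $K$.

For $x>0$, $g$ is convex, $g\asymp x^{-1}$ and $-g'\asymp x^{-2}$. For complex $\zeta$ with $|\zeta-x|\le cx$,
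$$|g'(\zeta)|\le(1+C|\zeta-x|/x)\,|g'(x)|.$$
The inverse $h$ of $g$ on $(0,\infty)$ has the same properties. The last one follows from Koebe's distortion theorem, because $\mathrm{Re}\,g'<0$ makes $g$ univalent in $|\arg x|<\pi/4$.

Let $\alpha_c$ be the infimum of those $\alpha$ for which every orbit starting at $\infty$ stays positive. Then $0\le\alpha_c\le1+g(1)$. Call the step from time $i$ to time $i+1$ *site* $i$, and put $b_i=\alpha+\lambda v(\phi_i)$. In Lemmas 1–3, each $b_i$ is within $1$ of its value at $\alpha_c$. An orbit that is positive at times $i-1,i,i+1$ then satisfies
$$c/\lambda\le x_i\le C\lambda,\qquad c\lambda^{-2}\le|g'(x_i)|\le C\lambda^2.\tag{2}$$
By this lower bound, the orbits from $\infty$ also stay positive at $\alpha_c$.

Let $A^n(\phi)$ be the value at time $0$ of the orbit that equals $\infty$ at time $-n$, where $\phi_0=\phi$. Let $R^n(\phi)$ be the value at time $0$ of the orbit that stays positive until it reaches $0$ at time $n$. The gap between the two at time $1$ is
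$$G_n(\phi,\alpha)=\alpha+\lambda v(\phi)-g(A^n(\phi))-R^n(\phi+\omega).$$
For $\alpha\ge\alpha_c$, $A^n$ decreases to a limit $A$, $R^n$ increases to a limit $R$, and $G_n>0$.

For $l\ge0$ set
$$\rho_l=\lambda^{-(l+1)/8},\qquad s_l=l+50,\qquad e_l=\lambda^{-3}\rho_l^2 .$$
We shall construct nested intervals $I_l$ of radius $\rho_l$, with $I_0$ centred at $0$. Site $j$ has *level* $l$ if $\phi_j\in I_l\setminus I_{l+1}$. Its *shadow* is then the set of times $|i-j|\le s_l$. A time is *clear* for a set of sites if it lies in none of their shadows.

Site $i$ is *regular* if $\phi_i\notin I_0$. Then $b_i\ge c\lambda^{3/4}$, so
$$
\begin{aligned}
x_i\ge1&\ \Rightarrow\ x_{i+1}\ge c\lambda^{3/4}\ \text{ and }\ |g'(x_{i+1})|\le C\lambda^{-3/2},\\
x_i>0,\ x_{i+1}\le1&\ \Rightarrow\ |g'(x_i)|\ge c\lambda^{3/2}.
\end{aligned}\tag{3}
$$

**Lemma 1.** *If $\phi_j\in I_l$, the shadows of other sites of level at most $l$ cover at most $t/1000$ of the $t$ times following $j$. The same holds for the $t$ times preceding $j$.*

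*Proof.* For $l'\le l$, the visits to $I_{l'}$, including $j$, are at least $M_{l'}=(\gamma/2\rho_{l'})^{1/\beta}\ge2s_{l'}$ apart. Hence at most $2t/M_{l'}$ shadows of level $l'$ meet these times. Finally, $\sum_{l'}2(2s_{l'}+1)/M_{l'}\to0$ as $\lambda\to\infty$. ∎

**Lemma 2.** *Let $s\ge50$, and suppose $G_s\ge\lambda^{-s}$ at site $0$. Suppose that in each of $[-s,-1]$ and $[2,s]$ all but $s/100$ times are clear for the other sites in $[-s,s]$. Then there are clear times $p'\in[-s,-1]$ and $q'\in[2,s]$ such that any orbit with $x_{p'}\ge1$ stays positive up to $q'$ and has $x_{q'}\ge1$.*

*Proof.* Let $\bar x$ be the orbit with $\bar x_{-s}=\infty$, and $r$ the one with $r_{s+1}=0$. Put $y_1=(\bar x_1+r_1)/2$. This point has a positive orbit $y$ on $[-s,s+1]$, lying below $\bar x$ in the past and above $r$ in the future.

If $y\ge1$ at all clear negative times, then (2), (3) and convexity give
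$$G_s/2=\bar x_1-y_1\le C\lambda\,(C\lambda^{-3/2})^{0.99s}(C\lambda^2)^{0.01s}<\lambda^{-s}/2.$$
If $y<1$ at all clear times in $[2,s]$, then
$$y_s-r_s\ge\tfrac12\lambda^{-s}(c\lambda^{3/2})^{0.99s-1}(c\lambda^{-2})^{0.01s}>\lambda^2 .$$
Both are impossible. So there are clear times with $y_{p'}<1\le y_{q'}$, and an orbit with $x_{p'}\ge1$ stays above $y$. ∎

**Lemma 3.** *The intervals can be chosen so that, for each $l\ge0$ and $n=s_l$:*

*(a) For $\phi\in I_l$ and $|\alpha-\alpha_c|\le\lambda^{-5-n/50}$, $G_n$ is defined and is $O(1/\lambda)$-close to $\alpha+\lambda v$ in $C^3$. For $l\ge1$ it is $\lambda^{-n}$-close to $G_{n-1}$ in $C^3$. At $\alpha_c$ its minimum is attained at the centre of $I_{l+1}$.*

*(b) Let $J=[p,q]$ contain no site with phase in $I_{l+1}$, and let $p,q$ be clear for $J$. Perturb the $b_i$ from their values at $\alpha_c$ by $\xi_i$, with $|\xi_i|\le1$. Require $|\xi_i|\le4^{|i-j|}e_{l'}$ whenever $i$ is in the shadow of a site $j\in J$ of level $l'$. Then an orbit with $x_p\ge1$ stays positive up to $q$ and has $x_q\ge1$.*

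*Proof.* We use induction on $l$. For $l=-1$, all sites are regular and (b) follows from (3). Assume (b) for $l-1$, and take $\phi\in I_l$ and $\alpha=\alpha_c$.

The other sites in $[-3n,3n]$ avoid $I_l$. By Lemma 1 there are clear times before $-n$ and after $n+1$. By (b) and monotonicity, the orbit defining $A^n$ is at least $1$ at all clear times in $[-n,-1]$. The orbit $r$ defining $R^n(\phi+\omega)$ is below $1$ at all clear times in $[2,n+1]$, since otherwise it could not reach $0$.

By (2), (3) and Lemma 1, for $1\le t\le n$,
$$\prod_{i=1-t}^{0}|g'(x_i)|\le\lambda^{-7t/5},\qquad\prod_{i=1}^{t}|g'(r_i)|^{-1}\le\lambda^{-7t/5}.\tag{4}$$
Every subproduct is at most $\lambda^{n/100}$.

Now change the $b_i$ by complex amounts of size at most $\lambda^{-2-n/50}$. By induction along the orbit, each $x_i$ moves by at most $2n\lambda^{-2-n/100}$, and each product of derivatives grows by a factor of at most $2$. The same holds for $g(r_i)$, which obeys the recursion backwards with $h$ in place of $g$. Therefore
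$$|\Delta G_n|\le2\sum_i\lambda^{-7|i|/5}|\Delta b_i|.\tag{5}$$

Raising $b_{\pm n}$ only improves these bounds, and raising them to $+\infty$ turns $G_n$ into $G_{n-1}$. Integrating along this path gives $|G_n-G_{n-1}|\le C\lambda^{3-7n/5}$ on the complex polydisc of radius $\lambda^{-4-n/50}$ about $(\phi,\alpha_c)$. For $n>50$, Cauchy's estimates bound the $C^3$ norm of the difference by $C\lambda^{15-1.34n}\le\lambda^{-n}$.

For $n=50$, the $b_j$ with $0<|j|\le50$ have size of order $\lambda$ and small argument on a fixed complex neighbourhood of $(0,\alpha_c)$. There $G_{50}=\alpha+\lambda v+O(1/\lambda)$. Summing the increments gives $\partial_\phi^2G_n\ge c\lambda$ on $I_l$. The minimum lies within $\lambda^{-n}$ of the centre of $I_l$, or within $C\lambda^{-2}$ when $l=0$. Centre $I_{l+1}$ there. This proves (a).

The minimum is nonnegative, so $G_n\ge c\lambda\rho_{l+1}^2$ at a site $j$ of level $l$. The perturbations in (b) satisfy $4^ne_l\le\lambda^{-2-n/50}$, so by (5) they change $G_n$ by at most $Ce_l$. Hence $G_n\ge\rho_l^2\ge\lambda^{-n}$ still holds.

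By Lemmas 1 and 2, each such site lies in an interval $[p',q']$, with clear endpoints, across which the property $x\ge1$ is carried. These intervals are disjoint and lie in $J$. On the remaining pieces of $J$, apply (b) for $l-1$. ∎

The mechanism of the transition now follows. Let $\phi_*$ be the common point of the $I_l$. We claim that $G_{s_l}(\phi_*,\alpha_c)\to0$. Otherwise, for some large $l$, the proof of (b) would work with $I_{l+1}$ empty. Clear times have positive density, so all orbits from $\infty$ would stay positive at $\alpha_c-e_l$. This contradicts the definition of $\alpha_c$.

By (a), at $(\phi_*,\alpha_c)$ the quantities $G_{s_l}$, $\partial_\phi G_{s_l}$, $\frac12\partial^2_\phi G_{s_l}$, $\partial_\alpha G_{s_l}$ converge at rate $O(\lambda^{-l})$ to limits $0,0,\kappa,a$.

For $\delta$ in a dyadic range $[\delta_*,2\delta_*]$ near $0$, let $k$ be the largest integer with $e_k\ge4\delta_*$. Then $\rho_k\asymp\delta^{1/2}$ and $\lambda^{-k}\asymp\delta^4$. On $I_{k+1}$, Taylor's formula gives
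$$G(\phi):=G_{s_{k+1}}(\phi,\alpha_c-\delta)=\kappa(\phi-\phi_*)^2-a\delta+O(\delta^{3/2}).\tag{6}$$
Up to $O(\delta)$ at its ends, the set where $G<0$ is the window
$$W=\{|\phi-\phi_*|<(a\delta/\kappa)^{1/2}\}\subset I_{k+1}.$$
By monotonicity, every orbit takes a nonpositive value within $s_{k+1}+1$ steps of a site where $G<0$.

To pass from the laminar region to the whole circle, we use the fact that each $f_\phi$ maps the upper half-plane $\mathbb H$ to itself. Let $\mathcal C_z$ be the Cauchy law with centre $\mathrm{Re}\,z$ and width $\mathrm{Im}\,z$, a point mass when $z$ is real. It is the harmonic measure at $z$. Hence any composition $\Phi$ of the maps carries $\mathcal C_z$ to $\mathcal C_{\Phi(z)}$.

**Lemma 4.** *If $\Phi$ maps an arc $U$ into an arc $V$, the set of $x$ with $\mathrm{dist}(\Phi(x),V)>t$ has measure at most $C|V|/(|U|t)$.*

*Proof.* In the disc model, let $u=\Phi(0)$. The arc $V$ has harmonic measure at least $c|U|$ at $u$, so $u$ lies within $C|V|/|U|$ of $V$. The image of Lebesgue measure is the harmonic measure at $u$, and the Poisson kernel gives the bound. ∎

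With the Borel–Cantelli lemma, this shows that an exponentially contracted arc attracts almost every $x$ exponentially.

Consider first the torus side, $\alpha=\alpha_c+\varepsilon$ with $\varepsilon>0$. Write $A_c$ for $A$ at $\alpha_c$. Along an orbit, $\Delta=A-A_c$ is bounded and satisfies
$$\Delta_{i+1}\ge\varepsilon+|g'(A_i)|\,\Delta_i.$$
So $A$, and everything above it, is contracted at a uniform exponential rate. The contraction persists for slightly complex $\phi$, so $A$ is analytic. By Lemma 4 it attracts almost every orbit.

As $\varepsilon\to0$, $\Lambda$ increases to $\Lambda_c=\int\ln|g'(A_c)|\,d\phi$. For almost every $\phi$, the times clear for all sites have density at least $1-\sum_l2\rho_l(2s_l+1)>0.99$. At these times $A_c\ge1$ by Lemma 3(b). Thus (2) and (3) give $\Lambda_c<0$.

Let $\Gamma(\phi)$ be the smallest of $1$ and the numbers $4^{|j|}e_l$, where $j$ runs over the sites whose shadows contain $0$ and $l$ is the level of $j$. Lemma 3(b) permits lowering $b_0$ by $\Gamma$. Hence $A-R\ge\Gamma+\varepsilon$ at time $1$, and for $\varepsilon\le1$,
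$$\int\frac{d\phi}{A-R}\le1+\sum_{j\in\mathbb Z}\sum_{l\ge0}\frac{2\rho_l}{4^{|j|}e_l+\varepsilon}\le C\varepsilon^{-1/2}.$$

The $n$-step map has the form $\Phi_n(x)=\mathrm{const}-\sum_r m_r/(x-r)$, with $m_r>0$ and all poles $r\le R$. So $|\Phi_n''/\Phi_n'|\le2/(x-R)$ for $x>R$. Differentiating $\Lambda$ and shifting $\phi$ term by term gives
$$-\frac{d\Lambda}{d\alpha}=\int\sum_{n\ge0}\frac{g''(A_n)}{|g'(A_n)|}\,\Phi_n'(A)\,d\phi=\int\lim_{n}\Big|\frac{\Phi_n''}{\Phi_n'}(A)\Big|\,d\phi\le C\varepsilon^{-1/2}.$$
Since $-d\ln|g'|/d\ln x$ lies between $2c_1/\sum c_i$ and $2$, we obtain
$$\Lambda_c-\Lambda\asymp\int\ln\frac{A}{A_c}\,d\phi\asymp\int(A-A_c)\,d\phi\le C\varepsilon^{1/2}.\tag{7}$$

Next let $\alpha$ be complex. The functions $A^n(\phi,\cdot)$ map $\mathbb H$ to itself and are positive on $[\alpha_c,\infty)$. By Vitali's theorem they converge on $\mathbb C\setminus(-\infty,\alpha_c]$ to a function $z(\phi,\alpha)$, with
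$$z(\phi+\omega,\alpha)=f_\phi(z(\phi,\alpha)).$$
For almost every real $\alpha$, the boundary value from $\mathbb H$ exists for almost every $\phi$ and differs from $0$ and $\infty$. It defines an invariant measure
$$\mu_\alpha=d\phi\otimes\mathcal C_{z(\phi,\alpha)} .$$
For such $\alpha$ put $p_B=\mu_\alpha(x<0)$ and $\Lambda=\int\ln f^\sharp\,d\mu_\alpha$. Here $f^\sharp=|g'(x)|(1+x^2)/(1+f_\phi(x)^2)$ is the derivative in the round metric, which is smooth and positive.

Each site with $G<0$ forces a nonpositive iterate nearby, and these sites are far apart. Hence $p_B\ge c\delta^{1/2}$ for almost every small $\delta$. The function $\ln z$ has imaginary part in $[0,\pi]$, with boundary value $\pi\,\mathcal C_z(x<0)$. Its Herglotz representation gives
$$\int\ln\frac{A}{A_c}\,d\phi=\int_0^\infty p_B(\delta)\,\frac{\varepsilon\,d\delta}{\delta(\delta+\varepsilon)}\ge c\varepsilon^{1/2}.\tag{8}$$
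Together with (7), this proves (i).

We turn to the SNA side. The key point is that an imaginary part $\eta$ in $\alpha$ acts both as an average over real parameters and as independent Cauchy noise. Fix a dyadic range, and put
$$\eta=\delta_*^{\,3K+300}.$$
Choose an even integer $m\asymp\ln(1/\delta)$ with $\lambda^{-m}\le\eta^6$ and $m\ge100s_{k+1}$. Write $y=A^m$. Call $\phi$ *quiet* if no site in $[-2m,2m]$ has phase in $I_{k+1}$. The phases that are not quiet have measure $O(\delta^{1/2}\ln(1/\delta))$.

Let $\phi$ be quiet, and take clear times relative to $[-2m,2m]$. Among any $t$ consecutive times, at most $3s_k+t/500$ are not clear. To see this, apply Lemma 1 at a site of highest level among those whose shadows meet them. In particular there are clear times $p\in[-3m/2,-m]$ and $q\in[m,2m]$.

Lemma 3(b) applies to all perturbations with $|\xi_i|\le e_k$. Along any perturbed orbit with $x_p\ge1$, (2) and (3) then give
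$$\prod|g'(x_i)|\le\lambda^{11s_k-t}\le C\delta^{-44}\lambda^{-t}\tag{9}$$
over any $t$ consecutive times in $(p,0]$. So $[1,\infty]$ at time $p$ is mapped into an interval of length at most $\eta^5$ at time $0$.

Call $(\phi,x)$ a *fault* if $\phi$ is quiet and $\mathrm{dist}(x,y(\phi,\alpha))>\delta_*^2$.

**Lemma 5.** *Outside a subset of the dyadic range of relative measure $O(\delta_*^K)$, the faults have $\mu_\alpha$-measure at most $\delta_*^2$.*

*Proof.* Fix $\alpha_0$ in the range and a quiet $\phi$. Write $z_i=z(\phi_i,\alpha_0+\mathrm i\eta)$. Let $X_p$ have law $\mathcal C_{z_p}$, and iterate $X_{i+1}=f_{\phi_i}(X_i)+\xi_i$ at $\alpha_0$, with independent $\xi_i$ of law $\mathcal C_{\mathrm i\eta}$. Then $X_0$ has law $\mathcal C_{z_0}$.

With probability $1-O(m\eta^{1/2})$, all $|\xi_i|\le\eta^{1/2}$. Condition on such a sequence. By (9), the image $V$ of $[1,\infty]$ has length at most $\eta^5$ and lies within $C\delta^{-44}\eta^{1/2}$ of $y(\phi,\alpha_0)$.

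By Lemma 4, the initial points that end farther than $\eta$ from $V$ have measure $O(\eta^4)$. Since $\mathrm{Im}\,z_p\ge\eta$ and $|z_p|\le C/\eta$, the law of $X_p$ has density $O(\eta^{-3})$. Therefore
$$\mathcal C_{z_0}\{x:\mathrm{dist}(x,y(\phi,\alpha_0))>\eta^{1/3}\}\le\eta^{1/3}.$$

The measure $\mathcal C_{z(\phi,\alpha)}$ is harmonic in $\alpha\in\mathbb H$. So $\mathcal C_{z_0}$ is the average of its boundary values with weight $\mathcal C_{\alpha_0+\mathrm i\eta}$. On $|\alpha-\alpha_0|\le\eta$, this weight has density at least $1/(2\pi\eta)$, and $y$ varies by $O(\delta^{-44}\eta)$. The mean of $\mu_\alpha(\text{faults})$ over that interval is thus $O(\eta^{1/3})$. Cover the range by such intervals and apply Markov's inequality. ∎

Let $P$ consist of the small $\delta$ retained by Lemma 5, less a null set. We compare $y$ with $A_c$ for quiet $\phi$.

As a function of $\alpha$, $y$ has derivative $1+\sum_r m_r/(\alpha-r)^2$, with $m_r>0$ and all poles $r\le\alpha_c-e_k\le\alpha_c-2\delta$. Hence
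$$0\le y(\alpha_c)-y(\alpha_c-\delta)\le9\,[\,y(\alpha_c+\delta)-y(\alpha_c)\,].$$
At $\alpha_c$ and $\alpha_c+\delta$, we have $|y-A|\le\eta^5$ whenever $A_c\ge1$ at time $p$. This can fail only if $p$ lies in the shadow of a site outside $[-2m,2m]$. Such a site has $s_l\ge m/2$, so these phases have measure $O(m\lambda^{-m/16})=O(\delta^2)$.

Combining this with (7) and Lemma 5,
$$\int\mathrm{dist}(x,A_c(\phi))\,d\mu_\alpha\le C\delta^{1/2}\ln(1/\delta),\qquad\delta\in P.\tag{10}$$
Since $\ln f^\sharp$ is Lipschitz, this gives the pointwise upper bounds in (iv). In particular $\Lambda<0$ on $P$.

By ergodicity, $z(\phi,\alpha)$ is either almost surely real or almost surely in $\mathbb H$. In the second case, use disc coordinates centred at $z(\phi,\alpha)$. The fibre maps become Blaschke products fixing $0$, whose derivatives on the circle are at least $1$. Recurrence then gives $\Lambda\ge0$.

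For $\delta\in P$, therefore, $z$ is a real invariant graph $\psi$. Since $\Lambda<0$ and $\ln f^\sharp$ is Lipschitz, a small arc about $\psi(\phi)$ contracts exponentially for almost every $\phi$. By Lemma 4, $\psi$ attracts almost every orbit.

To see that $\psi$ is strange, suppose that it agrees almost everywhere with a continuous function on some interval. Finitely many forward translates of that interval cover the circle, so $\psi$ is a continuous invariant curve. Its degree equals $d$ times itself and so vanishes.

Put $x=-\cot\pi t$. Lift $f_\phi$ to $F_\phi$ with
$$F_\phi(0)\in(-1,0),\qquad F_\phi(-\tfrac12)=-1,\qquad F_\phi(t+1)=F_\phi(t)+d.$$
A lift of the curve satisfies $F_\phi(\tilde\psi(\phi))=\tilde\psi(\phi+\omega)+n_0$ for some integer $n_0$. Its orbits are $t_n=\tilde\psi(\phi_n)+n_0(d^n-1)/(d-1)$.

By (10), we can choose a typical orbit and a lift with $t_0,\dots,t_3\in(-\frac12,0]$. Since $|F_\phi(t)-dt|\le2d$, it follows that
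$$|n_0|\le\big(2d+\tfrac12(d-1)\big)/d^3<1.$$
So $n_0=0$ and $t_n$ is bounded. But $p_B>0$, so the orbit later reaches $t\le-\frac12$. It then reaches $t\le-1$ and tends to $-\infty$. This contradiction proves (ii).

For (iii), consider a typical orbit on $\psi$ and a visit of its phase to $I_{k+1}$, say at time $0$. Discard the visits that have a fault within $2(\ln\delta)^2$ steps. These have frequency $O(\delta^2\ln^2\delta)$.

Around any other visit, the times $2m<|n|\le2(\ln\delta)^2$ are quiet, so $x_n>0$ there. At most one burst occurs in between, and it lies in $[-2m,2m]$. If $G(\phi_0)<0$, it does occur.

If $G(\phi_0)\ge\delta^2$, it does not. Indeed, take clear times relative to $[-8m,8m]\setminus\{0\}$. By Lemma 1 we can choose $p\in[-4m,-3m]$ with both $p-1$ and $p$ clear, and a clear $q\in[3m,4m]$. Lemma 3(b) and (3) give $y(\phi_p)\ge c\lambda^{3/4}$, so $x_p\ge1$. Lemma 3(b) carries the orbit to $p'$, Lemma 2 carries it to $q'$, and Lemma 3(b) carries it to $q$, always in $x>0$.

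A burst that is not near a visit contains a fault. By (6), bursts and visits to $W$ therefore correspond one to one, within $2m$ steps, apart from events of frequency $O(\delta)$. Hence
$$1/\tau=2(a\delta/\kappa)^{1/2}+O(\delta).$$
The return times of a rotation to an interval take at most three values, and for the golden mean these are consecutive Fibonacci numbers [13]. This proves (iii).

It remains to find the mean amplitude of $\Lambda-\Lambda_c$. We do so with a dispersion relation that links the two sides of the transition. The function $g'$ has $d-1$ zeros $\zeta$ in $\mathbb H$ and none on the real axis, and for real $x$,
$$|g'(x)|=\Big(\sum c_i\Big)\prod_\zeta|x-\bar\zeta|^2\Big/\prod_i(x+p_i)^2 .$$
For $\varepsilon=\alpha-\alpha_c\in\mathbb H$, define
$$w(\varepsilon)=2\int\Big[\sum_\zeta\ln\frac{z-\bar\zeta}{A_c-\bar\zeta}-\sum_i\ln\frac{z+p_i}{A_c+p_i}\Big]\,d\phi .$$

Each logarithm has bounded imaginary part and is the Poisson integral of its boundary values. The same is true of $\ln(z+\mathrm i)$, so $\ln(1+x^2)$ is $\mu_\alpha$-integrable for almost every $\alpha$. The round and Euclidean metrics therefore give the same exponent, and $\mathrm{Re}\,w=\Lambda-\Lambda_c$ almost everywhere on the real axis.

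For small $\varepsilon>0$, $z=A$ and $\arg(x-\bar\zeta)$ has negative derivative in $x$. So (7) and (8) give
$$-\mathrm{Im}\,w\asymp\varepsilon^{1/2},\qquad \mathrm{Re}\,w=O(\varepsilon^{1/2}).$$
For $\delta\in P$, (10) gives $w(-\delta)=O(\delta^{1/2}\ln(1/\delta))$. On the rest of the real axis, $w=O(\ln(2+|\varepsilon|))$.

Thus $w(\varepsilon)\varepsilon^{\sigma-3/2}$ is integrable on the line for $0<\sigma<1/4$. It belongs to the Smirnov class, because $\mathrm{Im}\,w$ is bounded. A function of that class with integrable boundary values lies in $H^1$, and its integral over the line vanishes [14]. With $M=\int_0^\infty w(\varepsilon)\varepsilon^{\sigma-3/2}d\varepsilon$, this gives
$$\int_0^\infty(\Lambda-\Lambda_c)\,\delta^{\sigma-3/2}\,d\delta=-\cos(\pi\sigma)\,\mathrm{Im}\,M+\sin(\pi\sigma)\,\mathrm{Re}\,M\asymp\frac1\sigma .$$
The complement of $P$ contributes $O(1)$, since $K\ge2$. This completes the proof of the Theorem. ∎

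The last step shows where the rise of $\Lambda$ comes from: the complex critical points $\zeta$. A Möbius map has none, so this effect has no counterpart in [9].

The same family can also contain the chaotic phase seen in [2]. Take
$$g=\frac1x+\frac1n\sum_{i=1}^n\frac1{x+1+i/n},$$
for which $\lambda_0$ does not depend on $n$. Here $|g'|\ge n$ on $[-2,-1]$, and $|g'|\ge x^{-2}$ everywhere. The points $z(\phi,\alpha_c+\mathrm i)$ lie in a compact subset of $\mathbb H$ that is independent of $n$. The Poisson average of $\Lambda$ at $\alpha_c+\mathrm i$ is therefore at least $c\ln n-C$. For large $n$ it follows that $\Lambda>0$ on a set of $\delta>0$ of positive measure.

For almost all these parameters $\mu_\alpha$ is absolutely continuous, by Kotani's argument [11]. Put $Q(z)=\mathrm{Im}\,z/|z+\mathrm i|^2$. The ratio $Q(f_\phi(z))/Q(z)$ extends continuously to the boundary, where it equals $f^\sharp$. Also $Q(u+\mathrm i\eta)\ge Q(u)/(1+\eta)^2$. So the logarithm of this ratio has mean at most $2\ln(1+\eta)$ along $z(\phi,\alpha+\mathrm i\eta)$. Letting $\eta\to0$ shows that real boundary values force $\Lambda\le0$.

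To summarize, the maps (1) pass from a torus to an intermittent SNA through a quadratic tangency between an attracting and a repelling orbit. The tangency opens a window of phases of width proportional to $\delta^{1/2}$. This gives $\tau$ the Type-I exponent, but the transition is not of Type I: $\Lambda_c$ is strictly negative, and the laminar lengths are fixed by the arithmetic of $\omega$. The critical exponent of $\Lambda$ is $1/2$.

The result has limits. It requires strong forcing and omits a thin set of parameters. On the SNA side, the pointwise upper bounds carry a logarithm, and the lower bound on $\Lambda-\Lambda_c$ holds only in the mean. The logistic map does not preserve $\mathbb H$ and is not covered. Our result suggests, but does not prove, that the value $0.37$ measured there is an effective exponent over a finite range.
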